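# The hull of the log smooth deformation functor via push-outs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of F. Kato's theorem that the log smooth deformation functor of a proper, integral, log smooth morphism to a logarithmic point has a hull. The proof rests on one construction, the push-out of a square-zero thickening. It needs neither the toroidal description of log smooth morphisms nor the local existence of liftings. Without integrality, the same proof gives a hull for the flat log smooth liftings. An example shows that the functor of all log smooth liftings may then have no hull, so the 1994 statement of the theorem needs a restriction.

## 1. Introduction

This article simplifies the proof of the basic existence theorem for log smooth deformations. Log structures are due to Fontaine and Illusie, and K. Kato [6] defined log smoothness by an infinitesimal lifting property. To a log smooth morphism $f:X\to(\operatorname{Spec}k,Q)$, F. Kato [5] attached the functor $\mathbf{LD}$ of its log smooth liftings over artinian rings. His main theorem [5, Theorem 8.5] asserts that $\mathbf{LD}$ has a hull in the sense of Schlessinger [10] whenever $X$ is proper.

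**In that generality the assertion is false.** In §6 we give a projective counterexample over any field. The cause is that log smooth liftings need not be flat when $f$ is not integral. Later accounts assume $f$ integral [1, §3] or even saturated [2]. To our recollection, so does Theorem 8.7 of the journal version of [5]. For proper $X$ we prove the following, in any characteristic and for any $Q$.

> *The functor of flat log smooth liftings of $f$ always has a hull. If $f$ is integral, this functor is $\mathbf{LD}$.*

Integrality is automatic for $Q=\{1\}$ and $Q=\mathbf N$, the cases used in the applications in [5].

The proof in [5] starts from K. Kato's theorem that a log smooth morphism is locally smooth over a toric model. It lifts the charts supplied by that theorem, deduces the local existence and uniqueness of liftings, and classifies liftings cohomologically. It then returns to the charts to check Schlessinger's conditions. Ruddat and Siebert [9, Theorem C.6] extend this argument and rely on it over the log smooth locus. Felten [2] has a different proof for saturated $f$ in characteristic zero, through a curved Lie algebra assembled from the same local liftings.

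We bypass this local theory by applying the push-out twice.

1. **Log smoothness** (§4). A thickening of a flat lifting, by an ideal killed by the maximal ideal of the base, is the push-out of a thickening of $X$. The latter splits locally, hence so does the former. So flat liftings are automatically log smooth.

2. **Gluing** (§5). A push-out of flat liftings is flat, and every flat lifting over the relevant fiber product of rings is such a push-out. This gives Schlessinger's first two conditions.

The ingredients have precedents. Gluing by fiber products of sheaves comes from [10, §3] and [5, §9]. Push-outs of square-zero extensions are classical, and log thickenings are treated systematically by Ogus [8, Chap. IV]. Both arguments of §4 adapt classical arguments for smooth algebras. Their conclusions also follow from the toroidal theory; see [6, (3.14), (4.5)]. Our contribution is the route to the theorem that avoids that theory, together with the example of §6, which we have not seen elsewhere.

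Section 2 constructs the push-out. Section 3 states the two theorems, which are proved in sections 4 and 5. Section 6 contains the counterexample.

**Convention.** Monoids are commutative and written multiplicatively. All log schemes are fine, sheaves are étale sheaves, and $\overline{\mathcal M}=\mathcal M/\mathcal O^\times$. The words *affine*, *flat* and *proper* refer to underlying schemes. We only make base changes along strict morphisms, so they are computed on underlying schemes. Numbers quoted from [5] are those of the 1994 text. No result of [5] is used.

## 2. Thickenings and push-outs

**Definition 2.1.** A *thickening* $T\subset T'$ *with ideal* $\mathcal J$ is a strict closed immersion whose ideal $\mathcal J$ has square zero. A morphism $Y\to S$, locally of finite presentation, is *log smooth* if, for every thickening $T\subset T'$ over $S$, every $S$-morphism $T\to Y$ extends étale locally to an $S$-morphism $T'\to Y$.

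We identify the étale sites of $T$ and $T'$. Strictness says that $\mathcal M_T=\mathcal M_{T'}/(1+\mathcal J)$, and $1+\mathcal J$ acts freely because $\mathcal M_{T'}$ is integral. Thus $\mathcal O_{T'}\to\mathcal O_T$ and $\mathcal M_{T'}\to\mathcal M_T$ are torsors under $\mathcal J$ and $1+\mathcal J\cong\mathcal J$ respectively. In particular:

**(2.1)** *A morphism between two thickenings of $T$ which is the identity on $T$ and bijective on the ideals is an isomorphism.*

Recall that the sheaf $\Omega^1_{Y/S}$ of log differentials represents log derivations. It is coherent when $S$ is noetherian and $Y$ is locally of finite type over $S$ (see [1, §3]).

**Lemma 2.2** (cf. [6, (3.9)]). *Let $Y$ be log smooth over a noetherian $S$. Let $T\subset T'$ be a thickening over $S$ with ideal $\mathcal J$, and $g:T\to Y$ an $S$-morphism. The local extensions of $g$ to $T'$ over $S$ form a torsor under $\mathcal Hom(g^*\Omega^1_{Y/S},\mathcal J)$. If $T$ is affine, a global extension exists.*

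*Proof.* Local extensions exist by definition. If $g_1$ is one, any other is given on functions $a$ and on sections $m$ of the log structure by
$$g_2^*a=g_1^*a+D(a),\qquad g_2^*m=g_1^*m\cdot(1+\delta(m)),$$
with unique $\mathcal J$-valued maps $D$ and $\delta$. These formulas define an $S$-morphism exactly when $(D,\delta)$ is a log derivation over $S$. Finally, a torsor under a quasi-coherent sheaf on an affine scheme is trivial. $\Box$

**Lemma 2.3.** *Let $T\subset T'$ be a thickening with ideal $\mathcal J$, and $g:T\to Y$ an affine morphism, not necessarily strict.*

1. *The push-out $Y'=Y\sqcup_TT'$ exists, and $Y\subset Y'$ is a thickening with ideal $g_*\mathcal J$.*
2. *Let $Y\subset Y''$ be a thickening with ideal $\mathcal K$, and let $T'\to Y''$ extend $g$. If $\mathcal K\to g_*\mathcal J$ is bijective, then $Y''$ is this push-out.*

*Proof.* Put
$$\mathcal O'=\mathcal O_Y\times_{g_*\mathcal O_T}g_*\mathcal O_{T'},\qquad \mathcal M'=\mathcal M_Y\times_{g_*\mathcal M_T}g_*\mathcal M_{T'}.$$
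Since $g$ is affine, $R^1g_*\mathcal J=0$. Hence $\mathcal O'\to\mathcal O_Y$ and $\mathcal M'\to\mathcal M_Y$ are surjective, and are torsors under $g_*\mathcal J$ and $1+g_*\mathcal J$. As a square-zero extension of $\mathcal O_Y$ by a quasi-coherent module, $\mathcal O'$ is the structure sheaf of a scheme $Y'$.

A section of $\mathcal O'$ is invertible if and only if both its components are, so $\mathcal M'\to\mathcal O'$ is a log structure. It is integral, being contained in a product of integral monoids. Its pull-back to $Y$ is $\mathcal M'/(1+g_*\mathcal J)=\mathcal M_Y$.

To see that $\mathcal M'$ is fine, take any local chart $P\to\mathcal M_Y$ with $P$ fine. Replacing $P$ by its inverse image under a surjection $\mathbf Z^r\to P^{\rm gp}$, we may assume that $P^{\rm gp}$ is free. Then $P^{\rm gp}\to\mathcal M_Y^{\rm gp}$ lifts locally to $\mathcal M'^{\rm gp}$. The lift sends $P$ into $\mathcal M'$, because $\mathcal M'$ is the full inverse image of $\mathcal M_Y$. The induced map $P^{\rm a}\to\mathcal M'$ is bijective modulo units, as this can be checked on $Y$. Since units act freely on $\mathcal M'$, it is bijective.

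Let $a:Y\to W$ be a morphism. To extend $a$ to $Y'$ is to lift $a^{-1}\mathcal O_W\to\mathcal O_Y$ and $a^{-1}\mathcal M_W\to\mathcal M_Y$ compatibly to $\mathcal O'$ and $\mathcal M'$. By the definition of these fiber products, this is the same as extending $a\circ g$ to $T'$. This proves 1. For 2, apply (2.1) to $Y'\to Y''$. $\Box$

## 3. Flat liftings and log smooth liftings

Let $\Lambda$ be a complete noetherian local ring with residue field $k$, and $Q$ a fine monoid whose only unit is $1$. Write $Q^+=Q\setminus\{1\}$. Let $\Lambda[[Q]]$ be the completion of $\Lambda[Q]$ at the ideal generated by $\mathfrak m_\Lambda$ and $Q^+$, and let $\mathcal C$ be the category of artinian local $\Lambda[[Q]]$-algebras with residue field $k$.

For $A\in\mathcal C$, let $S_A$ be $\operatorname{Spec}A$ with the log structure associated to $Q\to A$. A homomorphism $A\to B$ gives a strict morphism $S_B\to S_A$, and we write $Y_B$ for the base change of a log scheme $Y$ over $S_A$.

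Fix a log smooth morphism $f:X\to S_k$, and put $\Theta=\mathcal Hom(\Omega^1_{X/S_k},\mathcal O_X)$.

**Definition 3.1.** A *lifting* over $A$ is a log scheme $Y$ over $S_A$ with an $S_k$-isomorphism $Y_k\cong X$. Isomorphisms of liftings are required to induce the identity on $X$. Let $\mathbf{LD}(A)$ be the set of isomorphism classes of liftings that are log smooth over $S_A$. Let $\mathbf{FD}(A)$ be the set of isomorphism classes of liftings that are flat over $A$.

Both are functors on $\mathcal C$. Since $\mathfrak m_A$ is nilpotent, any lifting $Y$ is locally of finite type over $A$ and has $\overline{\mathcal M}_Y=\overline{\mathcal M}_X$. In particular, if $X$ is saturated, as it is in [5], then so are all its liftings.

**Definition 3.2** (cf. [6, (4.1), (4.3)]). A homomorphism $h:Q\to P$ of integral monoids is *integral* if, whenever $h(a_1)b_1=h(a_2)b_2$, there are $a_3,a_4\in Q$ and $b\in P$ with $b_1=h(a_3)b$ and $a_1a_3=a_2a_4$. The morphism $f$ is *integral* if $Q\to\overline{\mathcal M}_{X,\bar x}$ is integral for every geometric point $\bar x$.

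**Theorem 3.3.** *Let $Y$ be a lifting over $A$.*

1. *If $Y$ is flat, then it is log smooth.*
2. *The converse holds if $f$ is integral, and also if $Q^+$ maps to $0$ in $A$.*

For a complete noetherian local $\Lambda[[Q]]$-algebra $R$ with residue field $k$, put $h_R=\operatorname{Hom}(R,-)$. A *hull* of a functor $F$ on $\mathcal C$ is a smooth morphism $h_R\to F$ which is bijective on $k[\epsilon]$. Here $\epsilon^2=0$, and $\Lambda[[Q]]$ acts on $k[\epsilon]$ through $k$.

**Theorem 3.4.** *If $X$ is proper over $k$, then $\mathbf{FD}$ has a hull. If moreover $f$ is integral, then $\mathbf{LD}=\mathbf{FD}$, so $\mathbf{LD}$ has a hull.*

## 4. The proof of Theorem 3.3

**Proof of 1.** Let $T\subset T'$ be a thickening over $S_A$ with ideal $\mathcal J$, and $g:T\to Y$ an $S_A$-morphism. The question is local, so we assume $Y$ and $T$ affine and show that $g$ extends to $T'$. Filtering $\mathcal J$ by the ideals $\mathfrak m_A^i\mathcal J$, we may assume $\mathfrak m_A\mathcal J=0$.

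Form $Y'=Y\sqcup_TT'$, which is a log scheme over $S_A$. Because $Y$ is flat, the sequence
$$0\to g_*\mathcal J\to\mathcal O_{Y'}\to\mathcal O_Y\to0$$
stays exact after applying $\otimes_Ak$, and its first term does not change. Hence $X'=Y'_k$ is a thickening of $X$ with the same ideal $g_*\mathcal J$. By Lemma 2.3(2),
$$Y'=Y\sqcup_XX'.$$
As $X$ is affine and log smooth, Lemma 2.2 gives a retraction $X'\to X$ over $S_k$. Together with $\mathrm{id}_Y$, it defines a retraction $Y'\to Y$ over $S_A$. The composite $T'\to Y'\to Y$ extends $g$. $\Box$

For integral $f$, assertion 2 is K. Kato's flatness theorem [6, (4.5)]. We include a direct proof, so that the toroidal theory is not used even indirectly. It needs two elementary facts, neither of which involves smoothness.

- **(a)** [6, (2.10)] Let $\mathcal M$ be a fine log structure, $G$ a finitely generated abelian group, and $\varphi:G\to\mathcal M^{\rm gp}_{\bar x}$ a homomorphism which induces a surjection onto $\overline{\mathcal M}{}^{\rm gp}_{\bar x}$. Then $\varphi^{-1}(\mathcal M_{\bar x})$ is fine and gives a chart near $\bar x$.
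- **(b)** [6, (4.1)] If $Q\to P$ is injective and integral, then $\mathbf Z[P]$ is flat over $\mathbf Z[Q]$.

**Proof of 2.** Let $Y$ be log smooth, and $\bar x$ a geometric point of $Y$. Extend $Q^{\rm gp}\to\mathcal M^{\rm gp}_{Y,\bar x}$ to a homomorphism $\varphi$ on $Q^{\rm gp}\oplus\mathbf Z^r$ satisfying the hypothesis of (a). Replacing $Y$ by an affine étale neighborhood $\operatorname{Spec}C$ of $\bar x$, we get a chart $Q\hookrightarrow P$ of $Y\to S_A$ with $P/P^\times=\overline{\mathcal M}_{X,\bar x}$.

The ring $R_0=A\otimes_{\mathbf Z[Q]}\mathbf Z[P]$ is flat over $A$. Indeed, if $f$ is integral, then so is $Q\to P$, since a unit can be absorbed into the element $b$ of Definition 3.2. Then (b) applies. If $Q^+$ maps to $0$ in $A$, then $R_0$ is free with basis $P\setminus Q^+P$.

Write $C=R/K$ as an $R_0$-algebra, with $R=R_0[t_1,\dots,t_n]$. Give $Y_i=\operatorname{Spec}R/K^i$ the log structure associated to $P$. Then $Y=Y_1\subset Y_2\subset\cdots$ is a chain of affine thickenings over $S_A$. By Lemma 2.2, $\mathrm{id}_Y$ extends to compatible $S_A$-morphisms $Y_i\to Y$.

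Hence $C$ is a direct summand of the $A$-module $\widehat R=\varprojlim R/K^i$. Since $R$ is noetherian, $\widehat R$ is flat over $R$, and so over $A$. Therefore $C$ is flat over $A$. $\Box$

## 5. The proof of Theorem 3.4

By Theorem 3.3, only the first assertion needs proof. Let $A_1\to A_0\leftarrow A_2$ be morphisms in $\mathcal C$, where $A_2\to A_0$ is surjective and its kernel $I$ is killed by $\mathfrak m_{A_2}$. Put $B=A_1\times_{A_0}A_2$. Then $B\to A_1$ is surjective with kernel $0\times I\cong I$. Consider
$$\rho:\mathbf{FD}(B)\longrightarrow\mathbf{FD}(A_1)\times_{\mathbf{FD}(A_0)}\mathbf{FD}(A_2).$$
The set $\mathbf{FD}(k)$ is a point. By Schlessinger's criterion [10, Theorem 2.11], a hull exists if the following conditions hold.

- **(H1)** $\rho$ is always surjective.
- **(H2)** $\rho$ is bijective when $A_0=k$ and $A_2=k[\epsilon]$.
- **(H3)** $\mathbf{FD}(k[\epsilon])$, which is a $k$-vector space by (H2), has finite dimension.

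We use the local criterion of flatness [7, Theorem 22.3] in the following form.

**(5.1)** *Let $A'\to A$ be a surjection in $\mathcal C$ whose kernel $I$ is killed by $\mathfrak m_{A'}$. Let $Y$ be a flat lifting over $A$, and $Y\subset Y'$ a thickening over $S_{A'}$ with ideal $\mathcal J$. Then $Y'$ is flat over $A'$ with $Y'_A=Y$ if and only if the multiplication map $I\otimes_k\mathcal O_X\to\mathcal J$ is bijective.*

Indeed, surjectivity means $Y'_A=Y$, and injectivity then means $\operatorname{Tor}_1^{A'}(A,\mathcal O_{Y'})=0$.

**Proof of (H1).** Let $Y_1$ and $Y_2$ be flat liftings over $A_1$ and $A_2$, and identify both of their base changes to $A_0$ with a lifting $Y_0$. The morphism $Y_0\to Y_1$ is affine, and $Y_0\subset Y_2$ is a thickening with ideal $I\otimes_k\mathcal O_X$. Put
$$Z=Y_1\sqcup_{Y_0}Y_2 .$$
By its universal property, $Z$ is a log scheme over $S_B$.

By Lemma 2.3(1), the thickenings $Y_1\subset Z$ and $Y_0\subset Y_2$ have the same ideal, and the multiplication maps from $I\otimes_k\mathcal O_X$ agree. So (5.1) shows that $Z$ is a flat lifting with $Z_{A_1}=Y_1$. The natural morphism $Y_2\to Z_{A_2}$ is the identity on $Y_0$ and on its ideal $I\otimes_k\mathcal O_X$. It is an isomorphism by (2.1). $\Box$

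**Proof of (H2).** Let $Z$ be any flat lifting over $B$. By (5.1), the ideals of $Z_{A_1}\subset Z$ and of $Z_{A_0}\subset Z_{A_2}$ are both $I\otimes_k\mathcal O_X$. Hence Lemma 2.3(2) gives
$$Z=Z_{A_1}\sqcup_{Z_{A_0}}Z_{A_2}.$$
If $A_0=k$, the diagram $Z_{A_1}\leftarrow X\to Z_{A_2}$ is determined up to isomorphism by $\rho(Z)$, because isomorphisms of liftings fix $X$. So $\rho$ is injective, and it is surjective by (H1). $\Box$

**Proof of (H3).** For a finite-dimensional vector space $V$, let $k[V]=k\oplus V$ with $V^2=0$, on which $\Lambda[[Q]]$ acts through $k$. A flat lifting $Y$ over $k[V]$ is a thickening of $X$ over $S_k$ with ideal $V\otimes_k\mathcal O_X$. By Lemma 2.2, its local retractions onto $X$ form a torsor under $V\otimes_k\Theta$. Taking the class of this torsor defines a map
$$c_V:\mathbf{FD}(k[V])\longrightarrow V\otimes_k\mathrm H^1(X,\Theta).$$

This map is natural in $V$: for a linear map $V\to W$, composition with $Y_{k[W]}\to Y$ carries retractions to retractions equivariantly. Addition and scalar multiplication on $\mathbf{FD}(k[\epsilon])$ are induced by linear maps $k^2\to k$ and $k\to k$. Therefore $c_k$ is linear.

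If $c_k(Y)=0$, there is a global retraction $Y\to X$. It gives a morphism of liftings $Y\to X_{k[\epsilon]}$, which is an isomorphism by (2.1). Thus
$$\mathbf{FD}(k[\epsilon])\hookrightarrow\mathrm H^1(X,\Theta).\tag{5.2}$$
The right side is finite-dimensional, since $\Theta$ is coherent and $X$ is proper. $\Box$

Theorem 3.4 follows.

## 6. Example: A non-integral morphism without a hull

Let $k$ and $\Lambda$ be arbitrary, and let $Q$ be the free monoid on $x,y$. Blow up $\operatorname{Spec}\mathbf Z[Q]$ along the ideal $(x,y)$, and give the two standard affine pieces the log structures associated to $\langle x,y/x\rangle$ and $\langle y,x/y\rangle$. The base change to $S_A$ is
$$E_A=\{xv=yu\}\subset\mathbf P^1_A,$$
where $u,v$ are homogeneous coordinates. In particular, $E=E_k$ is a projective line. Both monoids have group $Q^{\rm gp}$, which gives the following description.

**(6.1)** *A log scheme $T$ over $S_A$ has at most one $S_A$-morphism to $E_A$. It has one if and only if, locally, $y/x$ or $x/y$ lies in $\mathcal M_T$.*

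This condition depends only on $Q\to\overline{\mathcal M}_T$, so $E_A$ is log smooth over $S_A$. Hence so is every smooth $E_A$-scheme with the pulled-back log structure.

Put $\Sigma=E\times\mathbf P^1$ and $L=\mathcal O_\Sigma(-1,-2)$, and let
$$\pi:X=\mathbf P(\mathcal O\oplus L)\longrightarrow\Sigma .$$
Give $X$ the log structure pulled back from $E$. Then $X$ is projective, fine and saturated, and log smooth over $S_k$. So it satisfies all the hypotheses of [5, Theorem 8.5].

**Proposition 6.1.** *For this $X$, the functor $\mathbf{LD}$ has no hull.*

*Proof.* **Step 1: $\mathbf{LD}(k[\epsilon])$ is a point.** By (6.1), local retractions $X_{k[\epsilon]}\to X$ over $S_k$ are morphisms over $E$. Since $X\to E$ is strict, Lemma 2.2 identifies $\Theta$ with the ordinary relative tangent sheaf $T_{X/E}$. We have an exact sequence
$$0\to T_{X/\Sigma}\to T_{X/E}\to\pi^*\mathcal O(0,2)\to0,$$
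and the Euler sequence gives $R\pi_*T_{X/\Sigma}=\mathcal O\oplus L\oplus L^{-1}$. By the Künneth formula, $\mathrm H^1(\Sigma,-)$ vanishes on $\mathcal O$, $\mathcal O(-1,-2)$, $\mathcal O(1,2)$ and $\mathcal O(0,2)$. So $\mathrm H^1(X,\Theta)=0$. Now Theorem 3.3 gives $\mathbf{LD}(k[\epsilon])=\mathbf{FD}(k[\epsilon])$, which is a point by (5.2).

**Step 2: $\mathbf{LD}(A)$ has at least two elements for some $A$.** Take $A=k[t]/(t^2)$, with $x\mapsto t$, $y\mapsto0$, and $\Lambda$ acting through $k$. Then $E_A=\{tv=0\}$. The ideal of $E$ in $E_A$ is the skyscraper sheaf $k(p)$ at the point $p=\{v=0\}$.

The smooth $E$-scheme $X$ has a smooth lifting to $E_A$, namely $\mathbf P(\mathcal O\oplus\mathcal O(-1,-2))$ over $E_A\times\mathbf P^1$. By the classical theory [4, Exposé III, 6.3], the isomorphism classes of such liftings form a torsor under
$$\mathrm H^1(X,T_{X/E}\otimes_{\mathcal O_E}k(p))=\mathrm H^1(X_p,T_{X_p}).$$
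The fiber $X_p$ is the Hirzebruch surface $\mathbf F_2=\mathbf P(\mathcal O\oplus\Omega^1_{\mathbf P^1})$. Vector fields on $\mathbf P^1$ lift to it, so this group contains
$$\mathrm H^1(X_p,T_{X_p/\mathbf P^1})=\mathrm H^1(\mathbf P^1,\mathcal O(-2))\ne0 .$$
We therefore have two non-isomorphic smooth liftings over $E_A$. Both are log smooth liftings of $f$. They remain distinct in $\mathbf{LD}(A)$, because any $S_A$-isomorphism between them is an $E_A$-isomorphism by (6.1).

**Step 3.** Suppose that $h_R\to\mathbf{LD}$ is a hull. By Step 1, the relative tangent space of $R$ is zero, so $\Lambda[[Q]]\to R$ is surjective. Then $h_R(A)$ has at most one element. But smoothness implies that $h_R(A)\to\mathbf{LD}(A)$ is surjective, contradicting Step 2. $\Box$

**Remark 6.2.** The argument of [5] uses an identification $I\mathcal O_Y\cong I\otimes\mathcal O_Y$ just before its Proposition 8.4. This can fail without flatness. For the liftings of Step 2, $t\mathcal O_Y$ is isomorphic to $\mathcal O_{X_p}$ rather than to $\mathcal O_X$.

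**Remark 6.3.** Read literally, Definition 8.1 of [5] does not require a lifting to be log smooth. That requirement cannot be omitted either. For $Q=\{1\}$ and $X=\operatorname{Spec}k$, there are exactly two unrestricted liftings over $k[\epsilon]$, namely $\operatorname{Spec}k[\epsilon]$ and $\operatorname{Spec}k$. If $k\neq\mathbf Z/2\mathbf Z$, no $k$-vector space has two elements, so no hull exists. Our Definition 3.1 agrees with the one in current use [2, 3].
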